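\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathrel{\mathcal R}}
\newcommand{\LL}{\mathrel{\mathcal L}}
\newcommand{\HH}{\mathrel{\mathcal H}}
\newcommand{\DD}{\mathrel{\mathcal D}}

\title{Homogeneous regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A countable semigroup is \textit{homogeneous} if every isomorphism between finitely generated subsemigroups is induced by an automorphism. We prove that regular homogeneous semigroups are completely regular, and we classify, modulo groups, all those which are non-periodic or locally finite. The non-periodic case solves a problem of Quinn-Gregson. The locally finite case carries his classification from completely simple to completely regular semigroups. In particular, all regular homogeneous semigroups with finite subgroups are described.
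\end{abstract}

\maketitle

\section{Introduction}

Homogeneous structures, in which isomorphisms between finitely generated (f.g.) substructures extend to automorphisms, are a basic source of examples in model theory \cite{Hodges}. Among semigroups, classifications are known for finite groups \cite{CF}, for semilattices \cite{Droste,DKT} and for bands \cite{Qband}. There are partial results for inverse semigroups, most of which concern Clifford semigroups \cite{Qinv}.

In \cite{Qcs}, Quinn-Gregson classified, modulo groups, the completely simple semigroups which are homogeneous when inversion is included in the signature. We call these \textit{CS-homogeneous}, and reserve the word \textit{homogeneous} for the signature of semigroups. He deduced a description of the finite regular homogeneous semigroups, and left two tasks open. One, his Open Problem 1, is to decide which CS-homogeneous semigroups are homogeneous. This was unknown even for groups, and we answer it as follows.

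\begin{theorem}\label{thm:A}
A completely simple semigroup is homogeneous if and only if it is CS-homogeneous and its maximal subgroups contain no free subsemigroup of rank two.
\end{theorem}

The other task, which motivated \cite{Qcs}, is to pass from completely simple to completely regular semigroups. We carry it out for all locally finite semigroups, where the two signatures give the same notion of homogeneity.

\begin{theorem}\label{thm:B}
Every regular homogeneous semigroup $S$ is completely regular. If $S$ is non-periodic then it is completely simple. If $S$ is locally finite then it is completely simple, or belongs to one of three explicit families: twisted chains, labelled trees and generic semigroups. All members of these families are homogeneous.
\end{theorem}

The precise list is Theorem \ref{thm:main}. Its parameters are homogeneous groups and combinatorial data. The only regular homogeneous semigroups which it leaves unclassified are those which are periodic, not completely simple, and have an infinite f.g.\ subgroup.

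Several ingredients have precedents. For bands, the chain, tree and generic families were found in \cite{Qband}, and the division into cases in Section \ref{sec:rows} is modelled on that paper, although we do not use its classification. The coprime splitting in Lemma \ref{lem:split} corresponds to one obtained for Clifford semigroups in \cite{Qinv}.

The paper is arranged as follows. Section \ref{sec:basics} collects the results which we quote. Theorem \ref{thm:A} is proved in Section \ref{sec:cs}, and complete regularity in Section \ref{sec:reg}. In Section \ref{sec:con} we construct the three families and prove them homogeneous. Section \ref{sec:rows} determines how an idempotent acts on the components below it, and this is used in Section \ref{sec:class} to show that there are no further examples.

All structures are countable, and maps are written on the right. The set of idempotents of $S$ is $E(S)$, with its natural order, and $\langle X\rangle$ is the subsemigroup generated by $X$. If $x$ lies in a subgroup, then $H_x$ is the maximal such subgroup and $x^\circ$ is its identity. We write $X^0$ for $X$ with a zero adjoined.

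\section{Basics of homogeneity}\label{sec:basics}

The \textit{age} of $S$ is the class of f.g.\ semigroups which embed in $S$. By Fra\"iss\'e's Theorem \cite{Hodges}, a homogeneous semigroup is determined by its age. Moreover, a non-empty class of finite semigroups which is closed under isomorphism and subsemigroups, and has the joint embedding and amalgamation properties, is the age of a homogeneous semigroup, its \textit{Fra\"iss\'e limit}.

Let $T$ be a subsemigroup of a homogeneous semigroup. If every automorphism which maps some element of $T$ into $T$ preserves $T$, then clearly $T$ is homogeneous. A subset of a group is \textit{order-closed} if membership depends only on the order of an element. In a homogeneous semigroup, a subset of $H_e$ invariant under the automorphisms fixing $e$ is order-closed.

We call the $\mathcal R$-classes of a completely simple semigroup its \textit{rows}, and the $\mathcal L$-classes its \textit{columns}. Those of $\mathcal M[G;I,\Lambda;P]$ are indexed by $I$ and $\Lambda$, respectively. When $P$ is normalised, $P'$ denotes the matrix obtained by deleting the two normalised lines.

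\begin{theorem}[{\cite[Theorem 5.16]{Qcs}}]\label{thm:QG}
A completely simple semigroup is CS-homogeneous if and only if it is isomorphic to a normalised $\mathcal M[G;I,\Lambda;P]$, where $G$ is a homogeneous group, the entries of $P$ form a characteristic subgroup $C$ of $G$, and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $C$ is trivial, so that the semigroup is a rectangular group;
\item $|I|=|\Lambda|=2$, $C=\{1,a\}\cong\mathbb Z_2$ and $P'=(a)$;
\item $|I|=|\Lambda|=3$, $C=\langle a\rangle\cong\mathbb Z_3$, and $P'$ has $a$ on the diagonal and $a^{-1}$ elsewhere;
\item $|I|=|\Lambda|=4$, $C=\{1,a\}\cong\mathbb Z_2$, and $P'$ has $1$ on the diagonal and $a$ elsewhere;
\item $I$ and $\Lambda$ are infinite, for any prescribed values in $C$ at finitely many non-normalised $i\in I$ there are infinitely many $\lambda$ for which the $p_{\lambda,i}$ take these values, and dually.
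\end{enumerate}
\end{theorem}

In such a semigroup we may normalise at any idempotent $e$. Then $C$ becomes the \textit{core} $C_e$, consisting of the products of idempotents which lie in $H_e$. Every non-normalised line of $P$ contains all of $C$. Hence, for any idempotent $g\LL e$ with $g\ne e$,
\begin{equation}\label{eq:core}
C_e=\{e'g : e'\text{ is idempotent and } e'\RR e\}.
\end{equation}
Note also that if $G=A\times B$ and $C\le B$, then $\mathcal M[G;I,\Lambda;P]\cong A\times\mathcal M[B;I,\Lambda;P]$.

A completely regular semigroup is a semilattice $Y$ of completely simple \textit{components} $S_\alpha$. It is \textit{normal} if no idempotent lies above two distinct idempotents of one component. The normal ones are precisely the strong semilattices $[Y;S_\alpha;\psi_{\alpha,\beta}]$ of completely simple semigroups \cite[Section IV.1]{PR}. Here $x\psi_{\alpha,\beta}=xf=fx$, where $f$ is the idempotent of $S_\beta$ below $x^\circ$.

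A \textit{diamond} in a semilattice consists of two incomparable elements with a common upper bound. By a \textit{tree} we mean a dense semilattice without maximal or minimal elements and without diamonds. The \textit{cones} at an element $\beta$ of a tree are the classes of the relation $\alpha\wedge\alpha'>\beta$ on $\{\alpha:\alpha>\beta\}$.

\begin{theorem}[\cite{Droste,DKT}]\label{thm:DKT}
For each $1\le\nu\le\aleph_0$ there is a tree with exactly $\nu$ cones at every element. A homogeneous semilattice containing a diamond is the universal semilattice, that is, the Fra\"iss\'e limit of all finite semilattices.
\end{theorem}

\section{Homogeneity of completely simple semigroups}\label{sec:cs}

\begin{proposition}\label{prop:free}
No homogeneous semigroup contains a free subsemigroup of rank two.
\end{proposition}

\begin{proof}
Suppose that $a,b$ freely generate a subsemigroup of a homogeneous semigroup $S$. All such free pairs lie in one orbit of $\operatorname{Aut}(S)$. Since $(a,ab)$ and $(a,ba)$ are free pairs, every free pair $(u,v)$ satisfies $v\in uS\cap Su$, and so $u\HH v$ by symmetry. As $(a^2,b)$ is also free, we have $a^2\HH b\HH a$. Thus $a$ and $b$ lie in a subgroup.

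Both $\{aa,ab,ba,bb\}$ and $\{aa,ab,ba,bba\}$ are prefix codes. Hence some automorphism fixes $aa,ab,ba$ and sends $bb$ to $bba$. However $bb=(ba)(aa)^{-1}(ab)$ must be fixed, a contradiction.
\end{proof}

For the converse we use the classical construction of groups of fractions. Semigroups of fractions of this kind are studied in \cite{FP}, and subsemigroups of completely simple semigroups in \cite{AP}. We include the argument that we need.

\begin{lemma}\label{lem:ore}
Let $S$ be completely simple, and let $\theta:T\to T'$ be an isomorphism between subsemigroups of $S$ which have no free subsemigroup of rank two. Then $\theta$ extends to an isomorphism between the completely simple subsemigroups generated by $T$ and $T'$.
\end{lemma}

\begin{proof}
Let $H$ be an $\mathcal H$-class meeting $T$, and put $T_H=T\cap H$. For $a,b\in T_H$, two distinct words in $a,b$ have the same value. By appending letters we may assume that neither is a prefix of the other. Cancelling their common prefix shows that $aT_H\cap bT_H\neq\emptyset$, and the dual statement also holds. Therefore
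\[Q_H=\{a^{-1}b:a,b\in T_H\}=\{cd^{-1}:c,d\in T_H\}\]
is a subgroup of $H$.

If $a,z\in T$ with $a\RR z$, and $q\in Q_{H_z}$, then $a^{-1}q=z(az)^{-1}q\in Q_{H_z}$. Together with its dual, this shows that any product $a^{-1}b\cdot cd^{-1}$ as above, with factors from possibly different groups $Q_H$, lies in $Q_{H_{bc}}$. Hence $Q(T)=\bigcup_H Q_H$ is the completely simple subsemigroup generated by $T$.

For $s,t\in T$ we have $s\RR t$ in $S$ if and only if $sT\cap tT\ne\emptyset$. Indeed, if $s\RR t$ then $st$ and $t^2$ lie in the same $T_H$, and the converse is clear. By this and its dual, $\theta$ preserves and reflects the relation $\mathcal H$ of $S$.

Now let $\Delta\subseteq S\times S$ be the graph of $\theta$, so that $\Delta\cong T$. The first projection maps $Q(\Delta)$ onto $Q(T)$. Suppose that $a^{-1}b$ and $c^{-1}d$ in $Q(\Delta)$ have the same first coordinate. Then $a,b,c,d$ lie in one $\mathcal H$-class $H$ of $S\times S$, and $ua=vc$ for some $u,v\in\Delta_H$. The elements $ub$ and $vd$ of $\Delta$ have the same first coordinate, so they are equal, and $a^{-1}b=c^{-1}d$. The same holds for the second projection, so $Q(\Delta)$ is the graph of the required isomorphism.
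\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A f.g.\ completely simple semigroup has finitely many rows and columns and a f.g.\ group, so it is also f.g.\ as a semigroup. The forward direction thus follows from Proposition \ref{prop:free}.

Conversely, if $(a,b)$ were a free pair then $(aa,aba)$ would be a free pair in $H_a$. So there is no free pair, and Lemma \ref{lem:ore} extends any isomorphism between f.g.\ subsemigroups to one between f.g.\ completely simple subsemigroups. This extends to an automorphism.
\end{proof}

\begin{example}
By iterating the construction of \cite{HNN}, the free group of rank two embeds in a countable group in which every isomorphism between f.g.\ subgroups is induced by conjugation. This is a homogeneous group which is not a homogeneous semigroup.
\end{example}

\section{Regular homogeneous semigroups}\label{sec:reg}

\begin{proposition}\label{prop:CR}
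A regular homogeneous semigroup $S$ is completely regular.
\end{proposition}

\begin{proof}
If $S$ is non-periodic then it is completely simple by \cite[Proposition 6.2]{Qcs}. Suppose that $S$ is periodic and that $x$ lies in no subgroup. Replacing $x$ by a power, we may assume that $x^2\in H_w$, where $w$ is the idempotent power of $x$. Let $xx'x=x$ and $z=xx'$. Then $zw=w$, so $wz$ is an idempotent with $wz\le z$. If $wz=z$ then $x=wx\in H_w$, so in fact $wz<z$.

Since $\operatorname{Aut}(S)$ is transitive on idempotents, there is a chain of three idempotents. By homogeneity there is then an idempotent $m$ with $wz<m<z$. Put $y=mx$. We have $xz=x^2x'=xwz$, whence $xm=xzm=xwz$. Also $mw=m(wz)w=w$. It follows that
\[xy=xwzx=x^2,\qquad yx=mwx^2=x^2,\qquad y^2=m(xy)=x^2.\]

As $yx'=m$, we have $y\RR m$. The idempotents $wz<m<z$ lie in distinct $\mathcal R$-classes, while $w\RR wz$ and $x\RR z$. Hence $y\notin H_w\cup\{x\}$, and interchanging $x$ and $y$ is an automorphism of $\langle x,y\rangle=\langle x\rangle\cup\{y\}$. Extending it to $S$ turns $y\in Sx$ into $x\in Sy$. Thus $z=xx'\in Sm$, so $z=zm=m$, a contradiction.
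\end{proof}

\section{Three families of homogeneous semigroups}\label{sec:con}

In this section $M$ and $N$ denote locally finite homogeneous completely simple semigroups, so they are given by Theorem \ref{thm:QG}. We call them \textit{independent} if their element orders are coprime, at least one of them has a single row, and at least one has a single column.

A \textit{sign} on $M$ is a surjective morphism $\chi:M\to\{\pm1\}$ such that $x\chi$ depends only on the order of $x$. There is at most one. Indeed, some $2$-element has sign $-1$, say of order $2^a$. Squares have sign $1$, so there is no element of order $2^{a+1}$, and $x\chi=-1$ exactly when $2^a$ divides the order of $x$.

\begin{definition}[Twisted chains]\label{def:chain}
Let $M$ and $N$ be independent. We write $\mathbb Q(M,N)$ for the set $\mathbb Q\times M\times N$ with multiplication
\[(\alpha,m,u)(\beta,n,v)=\begin{cases}(\alpha,mn,uv)&\text{if }\alpha=\beta,\\ (\beta,mn,m\cdot v)&\text{if }\alpha>\beta,\\ (\alpha,mn,u\cdot n)&\text{if }\alpha<\beta.\end{cases}\]
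By default $m\cdot v=v$ and $u\cdot n=u$. If $M$ has a sign and $N$ is a rectangular group with exactly two rows, we may instead let the elements of sign $-1$ change the row coordinate of $v$. The dual twist of the columns may be chosen independently.
\end{definition}

The multiplication is associative. Under any bracketing, the $N$-coordinate of a product is the product of the $N$-coordinates at the lowest level. In the twisted case its row is changed by the sign of everything before the first lowest factor, and dually for its column.

\begin{definition}[Labelled trees]\label{def:tree}
Let $1\le\kappa\le\aleph_0$. Take a tree $Y$ with $\kappa|E(N)|$ cones at each element. At each $\beta$, label the cones by the idempotents of $N$, using every label $\kappa$ times. Let $T_\kappa(N)=[Y;N_\alpha;\psi_{\alpha,\beta}]$, where each $N_\alpha$ is a copy of $N$. For $\alpha>\beta$ the map $\psi_{\alpha,\beta}$ is constant, its value being the label of the cone at $\beta$ containing $\alpha$.

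If $N$ is of type (b) in Theorem \ref{thm:QG} there is a variant $T'_\kappa(N)$. Here there are $2\kappa$ cones at each element, and each of the two rows of $N$ labels $\kappa$ of them. The image $u\psi_{\alpha,\beta}$ is the idempotent in the labelling row and the column of $u$.
\end{definition}

\begin{definition}[Generic semigroups]\label{def:gen}
Fix $M$ and the following data.
\begin{enumerate}[label=(\roman*)]
\item A set $\Sigma$ of primes dividing no element order of $M$ and, for each $p\in\Sigma$, a non-trivial cyclic or Pr\"ufer $p$-group $E_p$.
\item For each $p\in\Sigma$, a morphism $\varepsilon_p:M\to\{\pm1\}$ which is either trivial or the sign of $M$.
\item A subset $\mathcal B$ of $\{L_2,R_2\}$, where $L_2$ and $R_2$ are the two-element left and right zero semigroups. We allow $L_2\in\mathcal B$ only if $M$ has one row, and $R_2\in\mathcal B$ only if $M$ has one column.
\end{enumerate}
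The \textit{factors} are the trivial group, the groups $E_p$ and the members of $\mathcal B$. Put $\varepsilon_X=\varepsilon_p$ for $X=E_p$, and let $\varepsilon_X$ be trivial for the other factors. Given factors $X_1,\dots,X_k$, let $\Pi(X_1,\dots,X_k)$ be $M\times X_1^0\times\dots\times X_k^0$ with multiplication
\[\big(m,(x_j)_j\big)\big(n,(y_j)_j\big)=\big(mn,(x_jy_j^{\,m\varepsilon_{X_j}})_j\big),\]
where $0^{-1}=0$. Let $\mathcal K$ be the class of finite semigroups which embed in some $\Pi(X_1,\dots,X_k)$. We show below that $\mathcal K$ has a Fra\"iss\'e limit $U$.

Finally, let $B$ be a locally finite homogeneous group whose element orders are coprime to those of $U$. Let $U[B]$ be $U\times B$ with $(u,b)(v,c)=(uv,b'c')$. Here $b'=b$ if $u\DD uv$ and $b'=1$ otherwise, and $c'$ is defined from $v$ and $c$ in the same way.
\end{definition}

Each $\Pi(X_1,\dots,X_k)$ is normal. Its components are indexed by the subsets of $\{1,\dots,k\}$, and its connecting morphisms replace coordinates by $0$.

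\begin{lemma}\label{lem:read}
Let $M,N$ be independent, and let $x,y$ belong to $\mathbb Q(M,N)$, $M\times T_\kappa(N)$, $M\times T'_\kappa(N)$ or $\Pi(X_1,\dots,X_k)$. Put $f=(xy)^\circ$. Then $x$ and $y$ have the same $M$-coordinate if and only if
\begin{enumerate}[label=(\roman*)]
\item $xy\RR yx$, or $M$ has one row;
\item $xy\LL yx$, or $M$ has one column;
\item the order of $(fxf)(fyf)^{-1}$ is coprime to all element orders of $M$.
\end{enumerate}
For $x,y$ in one component $M\times N$, the same holds with $N$ in place of $M$.
\end{lemma}

\begin{proof}
If $M$ has several rows, then the rows of each component are just those of $M$. So (i) says that the $M$-coordinates are $\mathcal R$-related, and dually for (ii). Given (i) and (ii), the $M$-coordinates of $fxf$ and $fyf$ are those of $x$ and $y$. By coprimality, (iii) says that they are equal. The argument for $N$ is the same.
\end{proof}

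These conditions can be tested inside $\langle x,y\rangle$. Hence an isomorphism between finite subsemigroups induces an isomorphism between their projections to $M$. In each component $M\times N$ which they meet, it also induces an isomorphism between their projections to $N$.

\begin{proposition}\label{prop:chaintree}
If $M$ and $N$ are independent, then $\mathbb Q(M,N)$, $M\times T_\kappa(N)$ and $M\times T'_\kappa(N)$ are homogeneous. Up to isomorphism, $T_\kappa(N)$ and $T'_\kappa(N)$ do not depend on the choice of labelled tree.
\end{proposition}

\begin{proof}
Take an isomorphism between finite subsemigroups. It induces an isomorphism $\alpha\mapsto\alpha'$ between finite subsemilattices $Z,Z'$ of the structure semilattice. Extend the induced maps on coordinates to an automorphism $\varphi$ of $M$ and automorphisms $\theta_\alpha$ of $N$, for $\alpha\in Z$.

For $\mathbb Q(M,N)$, extend $\alpha\mapsto\alpha'$ to an automorphism of $\mathbb Q$, and choose the remaining $\theta_\alpha$ arbitrarily. Then $(\alpha,m,u)\mapsto(\alpha',m\varphi,u\theta_\alpha)$ is an automorphism. This is because $\varphi$ preserves the sign, and the interchange of two rows (or columns) of a rectangular group commutes with all its automorphisms.

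For trees, our data satisfy the following condition:
\begin{quote}
$(*)$ if $\alpha>\beta$ in $Z$, then $\theta_\beta$ maps the label of $\alpha$ at $\beta$ to the label of $\alpha'$ at $\beta'$.
\end{quote}
Indeed, the label can be read from $(xyx)^\circ$, for $x$ at level $\alpha$ and $y$ at level $\beta$. In the case of $T'_\kappa(N)$, the $\theta_\alpha$ also induce one common permutation of the two columns, since $x$ and $y$ have the same column if and only if $xy\LL yx$. We keep this permutation in all later choices. This is possible because $\operatorname{Aut}(N)$ is transitive on $E(N)$.

We show that any $\delta\notin Z$ can be added to $Z$ while preserving $(*)$. Suppose first that $\delta$ lies below some element of $Z$, and let $\zeta$ be the least such element. By density and the absence of minimal elements, choose $\delta'<\zeta'$ above all elements of $Z'$ which are less than $\zeta'$. Choose $\theta_\delta$ mapping the label of $\zeta$ at $\delta$ to that of $\zeta'$ at $\delta'$.

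Otherwise let $\beta=\max\{\delta\wedge\zeta:\zeta\in Z\}$. By the first case we may assume that $\beta\in Z$. The cone of $\delta$ at $\beta$ misses $Z$. As each label is used $\kappa$ times, $(*)$ provides a cone at $\beta'$ which misses $Z'$ and has the corresponding label. Choose $\delta'$ in it, and choose any permitted $\theta_\delta$.

Going back and forth produces an automorphism of $T_\kappa(N)$ or $T'_\kappa(N)$, which we combine with $\varphi$. The same procedure gives an isomorphism between the semigroups built from two labelled trees.
\end{proof}

We obtain amalgamation in $\mathcal K$ by the standard method of extending maps into injective objects. Let $T$ be a finite normal completely regular semigroup, and let $\mu:T\to M$ be a morphism. Call $(T,\mu)$ \textit{admissible} if the following hold for each $p\in\Sigma$ and each maximal subgroup $G$ of $T$:
\begin{itemize}
\item the $p$-elements of $G$ form an abelian subgroup which embeds in a power of $E_p$;
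\item each $g\in G$ conjugates them by $w\mapsto w^{g\mu\varepsilon_p}$;
\item the core of $G$ in its component has order prime to $p$.
\end{itemize}
Finite subsemigroups of $\Pi(X_1,\dots,X_k)$, with the projection to $M$, are admissible. A \textit{coordinate} on $T$ is a map $\xi:T\to X^0$, where $X$ is a factor, such that $s\mapsto(s\mu,s\xi)$ is a morphism to $\Pi(X)$.

\begin{lemma}\label{lem:extend}
If $(T,\mu)$ is admissible, then every coordinate $\xi$ on a subsemigroup $T'$ of $T$ extends to a coordinate on $T$.
\end{lemma}

\begin{proof}
If $\xi$ is identically $0$, extend it by $0$. Otherwise $\xi$ is non-zero exactly on the components of $T'$ at or above some $T'_\alpha$, and there $s\xi=s\psi\xi$, where $\psi$ is the connecting morphism into $T_\alpha$. It suffices to extend $\xi$ from $T'_\alpha$ to $T_\alpha$. We can then put $s\xi=s\psi\xi$ at or above $\alpha$, and $s\xi=0$ elsewhere.

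The trivial factor is immediate. If $X$ is $L_2$ or $R_2$, then $\xi$ is an arbitrary function of the row or of the column, and it extends.

Let $X=E_p$, and let $G'\le G$ be the maximal subgroups of $T'_\alpha$ and $T_\alpha$ at an idempotent $f$. On $G'$, the map $\xi$ is a crossed homomorphism. Let $W$ be the Sylow $p$-subgroup of $G$. By the Schur--Zassenhaus Theorem we may write $G'=(W\cap G')Q'$ and $G=WQ$, where $Q'\le Q$ have order prime to $p$. By coprimality $\xi$ is principal on $Q'$. Principal crossed homomorphisms extend to $G$, so we may assume that $\xi$ is trivial on $Q'$. The homomorphism $\xi|_{W\cap G'}$ extends to $W$, since $E_p$ is injective among abelian $p$-groups of at most its exponent. Setting $(wq)\xi=w\xi$ now extends $\xi$ to $G$.

This extension is trivial on the core, which has order prime to $p$ and lies in the kernel of $\mu\varepsilon_p$. Hence $s\mapsto(fsf)\xi$ is a coordinate on $T_\alpha$, and it extends the given one.
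\end{proof}

\begin{proposition}\label{prop:gen}
The class $\mathcal K$ has a Fra\"iss\'e limit $U$, and $U[B]$ is homogeneous.
\end{proposition}

\begin{proof}
Let $T_1,T_2\in\mathcal K$ have a common subsemigroup $T_0$. Embeddings of $T_1$ and $T_2$ as in Definition \ref{def:gen} give morphisms $\mu_i:T_i\to M$. By Lemma \ref{lem:read}, these have the same kernel on $T_0$. After composing with an automorphism of $M$, we may assume that they agree on $T_0$.

Restrict each of the given coordinates of $T_1$ to $T_0$ and extend it to $T_2$, by Lemma \ref{lem:extend}. Do the same with the roles reversed. All these coordinates together embed $T_1$ and $T_2$ in a single $\Pi(X_1,\dots,X_k)$, and the embeddings agree on $T_0$. Their images generate a finite subsemigroup, which is the required amalgam. For joint embedding, extend all coordinates by $0$. Thus $U$ exists, and it is locally finite and completely regular.

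In $U[B]$, the element $(u,1)$ is a power of $(u,b)$, determined by its order. In one component, $B$-coordinates can be compared as in Lemma \ref{lem:read}(iii). Hence an isomorphism between finite subsemigroups induces one between their projections to $U$ and, in each component, one between their projections to $B$. Extend the former to an automorphism of $U$, and the latter to automorphisms of $B$, one for each component. Together these give an automorphism of $U[B]$.
\end{proof}

\section{The action on rows and columns}\label{sec:rows}

Until Theorem \ref{thm:main}, $S=\bigcup_{\alpha\in Y}S_\alpha$ is a locally finite homogeneous completely regular semigroup with $|Y|>1$.

If $\alpha>\beta$, each idempotent $e\in S_\alpha$ lies above an idempotent of $S_\beta$, namely $(exe)^\circ$ for any $x\in S_\beta$. Also $\operatorname{Aut}(S)$ is transitive on chains of idempotents of any given length. It follows that $Y$ is dense and has no maximal or minimal elements, and that the stabiliser of $e$ is transitive on $\{\beta:\beta<\alpha\}$. The components are homogeneous and pairwise isomorphic. We write $I_\beta$ for the set of rows of $S_\beta$, and $|I|$ and $|\Lambda|$ for the numbers of rows and columns.

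\begin{lemma}\label{lem:sylow}
Let $\mathcal N$ be a chain of normal subgroups of $H_e$ which is invariant under the automorphisms of $S$ fixing $e$. If $K\in\mathcal N$ contains an element of prime order $p$, then it contains every element of $H_e$ of order $p$.
\end{lemma}

\begin{proof}
Suppose that $a\in K$ and $b\notin K$ have order $p$. A Sylow $p$-subgroup of $\langle a,b\rangle$ containing $b$ meets $K$ non-trivially. It therefore has a central element $a'\in K$ of order $p$. Then $\langle a',b\rangle\cong\mathbb Z_p^2$, so some automorphism $\theta$ of $S$ interchanges $a'$ and $b$. This makes $K$ and $K\theta$ incomparable, a contradiction.
\end{proof}

For $\alpha\ge\beta$, the elements of $S_\alpha$ act on $I_\beta$ by left multiplication, and those of $S_\beta$ act as constant maps. Let $e\in E(S_\alpha)$ with $\alpha>\beta$. Fix an idempotent of $S_\beta$ below $e$, and represent the rows by the idempotents in its column. These form a left zero semigroup, on which $e$ is a right identity and acts on the left as it does on rows. Homogeneity thus gives the following principle.
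\begin{quote}
(R) Let $F\subseteq I_\beta$ be finite and closed under $e$, and let $e',\beta',F'$ be another such triple. Any bijection $F\to F'$ which commutes with the actions of $e$ and $e'$ is induced by an automorphism sending $e$ to $e'$.
\end{quote}

\begin{proposition}\label{prop:dich}
Either every idempotent acts as a constant map on the rows of each lower component, or every idempotent acts as the identity on them.
\end{proposition}

\begin{proof}
Suppose not. Then some idempotent maps three distinct rows $(x,y,z)$ of a lower component to $(x,y,y)$. By homogeneity, for any distinct $\mathcal L$-related idempotents $f,g,h$ there is an idempotent $u$ in a higher component with
\begin{equation}\label{eq:pattern}
uf=f,\qquad ug=uh=g.
\end{equation}

Fix a column of $S_\alpha$ and a row $x\in I_\beta$, where $\beta<\alpha$. Consider the map $h\mapsto hx$ on the idempotents of that column. If $fx=hx$ with $f\neq h$, then \eqref{eq:pattern} gives $fx=ufx=uhx=gx$ for every other $g$. So the map is constant or injective. Since $hx=h(fx)$, we may assume that $fx=x$. By (R), the same alternative therefore holds for all choices of column and row.

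Suppose that these maps are injective. Take distinct $f,g,h$ in one column, and distinct rows $x,y$ fixed by $f$. Then $gx\neq x$ and $gy,hy\ne y$, while $f$ maps $gx$ to $x$ and both $gy$ and $hy$ to $y$. By (R), some automorphism $\theta$ fixes $f,x,y,gx$ and sends $gy$ to $hy$. Now $(g\theta)x=gx$ forces $g\theta=g$. Hence $gy=hy$, a contradiction.

So the maps are constant, and $\mathcal L$-related idempotents act in the same way on lower rows. Since $\mathcal R$-related elements have the same image, all elements of a component above $\beta$ have the same image in $I_\beta$. Take distinct $x,y,z\in I_\beta$. By \eqref{eq:pattern} there are idempotents $u$ and $w$ mapping $(x,y,z)$ to $(x,y,y)$ and to $(x,z,z)$, respectively. Then $uw$ fixes $x$ and sends $z$ to $y$, so its component lies strictly above $\beta$. Hence $y$ lies in the image of $wu$, and so in that of $w$. This contradicts $wy=z$.
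\end{proof}

Suppose that the first alternative holds. Then $s\in S_\alpha$ acts on $I_\beta$ as a constant which depends only on the row of $s$. This gives maps $\phi_{\alpha,\beta}:I_\alpha\to I_\beta$, which compose transitively. By (R), the stabiliser of $e$ and $\beta$ is transitive on the rows of $S_\beta$ not fixed by $e$. So $\phi_{\alpha,\beta}$ is constant or surjective. As all pairs $\alpha>\beta$ are equivalent, $S$ has exactly one of four \textit{left types}:
\begin{itemize}
\item[(B)] the $\phi_{\alpha,\beta}$ are bijections (this includes the case $|I|=1$);
\item[(T)] the $\phi_{\alpha,\beta}$ are constant, and $|I|>1$;
\item[(G)] the $\phi_{\alpha,\beta}$ are surjective but not injective;
\item[(C)] idempotents are left identities for all lower components, and $|I|>1$.
\end{itemize}
The \textit{right type} is defined dually. If neither side has type (C), then $S$ is normal.

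\begin{lemma}\label{lem:shape}
If a side has type (C), then $Y$ is a chain. If a side has type (G), then $Y$ has a diamond. If a side has type (T), then $Y$ is a tree but not a chain.
\end{lemma}

\begin{proof}
We consider the left side. In type (C), let $e,e'$ be idempotents in incomparable components. Then $ee'$ acts on the rows of its own component both as the identity and as a constant, which is absurd.

In type (G), choose distinct $x,y,z\in I_\alpha$ such that $\phi_{\alpha,\beta}$ identifies $x$ with $y$ but not with $z$. An automorphism which fixes $x$ and interchanges $y$ and $z$ sends $\beta$ to an element below $\alpha$ which is incomparable with $\beta$.

In type (T), call the value of $\phi_{\alpha,\beta}$ the label of $\alpha$ at $\beta$. If $\alpha\wedge\alpha'>\beta$, then $\alpha$ and $\alpha'$ have the same label at $\beta$. Every row occurs as a label, so $Y$ is not a chain, and hence $S$ is normal.

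Suppose that $\delta$ lies above incomparable elements $\alpha,\alpha'$. Take idempotents $a\in S_\alpha$ and $b\in S_{\alpha'}$ below a common idempotent of $S_\delta$, so that $ab=ba$. Let $a_1\LL a$ be another idempotent. Then $a_1$ and $a$ have the same image in $S_{\alpha\wedge\alpha'}$, so $a\mapsto a_1$, $b\mapsto b$ defines an isomorphism. Hence $a_1$ and $b$ lie below an idempotent of some $S_{\delta_1}$. Now $\delta\wedge\delta_1>\alpha$, but $\delta$ and $\delta_1$ have different labels at $\alpha$, a contradiction.
\end{proof}

\section{The classification}\label{sec:class}

\subsection{The chain case}

\begin{proposition}\label{prop:chain}
If a side of $S$ has type (C), then $S$ is isomorphic to some $\mathbb Q(M,N)$.
\end{proposition}

\begin{proof}
We may assume that the left type is (C). By Lemma \ref{lem:shape}, $Y\cong\mathbb Q$ and the right type is (B) or (C).

\textit{Step 1: reduction to two-sided identities.} Suppose that the right type is (B). Let $f'\RR f\LL g$ be idempotents, and let $e>f$. Then $f'e$ is an idempotent in $H_f$, so $f'g=f'eg=fg=f$. By \eqref{eq:core}, the components are rectangular groups.

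Identify the columns of all components with one set $\Lambda$, so that $st$ has the column of $t$. Let $S'$ consist of the elements in a fixed column $\lambda$. It is a homogeneous subsemigroup. For $s\in S$ put $s'=sh$, where $h$ is the idempotent in the row of $s$ and in column $\lambda$. Then $s'x=sx$ for all $x$ in or below the component of $s$. Let $g$ be an idempotent in column $\lambda$ of the component of $st$. We obtain $s't'=s't'g=stg=(st)'$. Hence $S\cong S'\times\Lambda$, with $\Lambda$ a right zero semigroup.

As $\mathbb Q(A,N)\times\Lambda=\mathbb Q(A\times\Lambda,N)$, we may replace $S$ by $S'$. So in either case we may assume that \textit{every idempotent is a two-sided identity for all lower components}. We show that then $S\cong\mathbb Q(A,N)$ for a group $A$.

Fix $e\in E(S_\alpha)$. For $\beta<\alpha$, let $K_\beta$ be the normal subgroup of $H_e$ consisting of the elements which act trivially on both sides of $S_\beta$. For $s\in S_\alpha$ and $f\in E(S_\beta)$,
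\begin{equation}\label{eq:act}
s\text{ and }fsf\text{ act in the same way on every component below }\beta.
\end{equation}
Hence $K_\beta\le K_\gamma$ for $\gamma<\beta$. The subgroup $B_e=\bigcap_\beta K_\beta$ is order-closed and contains $C_e$. We define $B_f$ in the same way for each idempotent $f$.

\textit{Step 2: if $s\in H_e$, $f\in E(S_\beta)$ and $sf=fs=f$, then $s\in K_\beta$.} Take an idempotent $f'<f$, say in $S_\gamma$. By \eqref{eq:act} we have $s\in K_\gamma$. Some automorphism fixes $s$ and sends $f'$ to $f$, and the claim follows.

\textit{Step 3: if $|I|$ is infinite, then $H_e$ fixes every row of $S_\beta$.} Suppose that $s\in H_e$ maps a row $x$ to a row $y\ne x$. Take $f\in E(S_\beta)$ whose row is outside the $\langle s\rangle$-orbit of $x$. Let $X=\langle s,f\rangle\cap S_\beta$, and let $X'$ be generated by $X$ and an idempotent in row $x$. Then $X'$ is finite and misses row $y$.

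As $S_\beta$ has type (a) or (e) in Theorem \ref{thm:QG}, there are infinitely many rows whose sandwich entries agree with those of $y$ on the columns of $X'$. So some automorphism $\theta$ of $S$ fixes $e$, fixes $X'$ pointwise, and moves $y$. Since $X$ is closed under multiplication by $s$, the elements $s$ and $s\theta$ act in the same way on both sides of $X$. Step 2 gives $s^{-1}(s\theta)\in K_\beta$. But $s\theta$ maps $x$ to $y\theta\neq y$, a contradiction.

By this step and its dual, the orbits of $H_e$ acting by conjugation on $E(S_\beta)$ have size at most $d$. Here $d$ is the product of those of $|I|$ and $|\Lambda|$ which are finite.

\textit{Step 4: $K_\beta=B_e$ for all $\beta<\alpha$.} Otherwise, for some prime $p$, a $p$-element lies in some but not all of the $K_\beta$. By Lemma \ref{lem:sylow} and transitivity on $\beta$, the group $B_e$ contains every element of order $p$. By transitivity on chains, $K_\gamma\setminus K_\beta$ contains a $p$-element whenever $\gamma<\beta<\alpha$. We can therefore find a finite subgroup $F\le H_e$ such that $|F:F\cap B_e|$ is divisible by a power of $p$ greater than $d$.

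Choose $\beta<\alpha$ so high that each element of $F\setminus B_e$ lies outside some $K_\gamma$ with $\gamma<\beta$. Let $f\in E(S_\beta)$. In a Sylow $p$-subgroup of $F/(F\cap B_e)$, the stabiliser of $f$ is non-trivial. So there is $t\in F\setminus B_e$ with $t^p\in B_e$ and $tf=ft$. Then $(ftf)^p=f$, whence $ftf\in B_f$. By \eqref{eq:act}, $t\in K_\gamma$ for all $\gamma<\beta$, contrary to the choice of $\beta$.

\textit{Step 5: a transversal.} Let $\Gamma_\alpha$ be the quotient of $S_\alpha$ obtained by identifying elements which act in the same way on all lower components, and let $[s]$ be the class of $s$. Then $\Gamma_\alpha\cong H_e/B_e$, and by Step 4 it acts faithfully on each lower component. By \eqref{eq:act}, the maps $[s]\mapsto[fsf]$ are compatible embeddings $\Gamma_\alpha\to\Gamma_\beta$.

For $f<e$ let $A_f=\{fsf:s\in H_e\}$. For $t\in H_f$, the isomorphism type of $\langle e,t\rangle$ depends only on the order of $t$. So $A_f$ is order-closed and does not depend on $e$. Thus, for $\alpha>\beta>\gamma$, the groups $\Gamma_\alpha$ and $\Gamma_\beta$ have the same image in $\Gamma_\gamma$. The embeddings are therefore isomorphisms, and we identify all the $\Gamma_\alpha$ with one group $A$. Since $fsf$ is determined by $[s]$, the set $A_f$ is a transversal of $B_f$ in $H_f$.

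The element orders of $A$ and $B_f$ are coprime. Otherwise there is $t\in A_f$ such that $[t]$ has prime order $p$, while $B_f$ contains all elements of order $p$. The order $m$ of $t$ is then divisible by $p^2$. So $t^{1+m/p}$ also has order $m$, and is a second element of $A_f$ in the coset $tB_f$, a contradiction.

\textit{Step 6: the multiplication.} Suppose that $s\in H_e$ moves the row of $f$, and put $t=fsf$. An automorphism $\theta$ fixing $e$ and $t$ satisfies $[s\theta]=[s]$, so it fixes $sf$. Such automorphisms are transitive on the rows other than that of $f$. Hence $|I|=2$ and $A$ has an element of even order. Then $C_f\le B_f$ has no involutions, so $S_\beta$ is a rectangular group by Theorem \ref{thm:QG}. The dual statement holds for columns.

Thus either $H_e$ commutes with $f$, or $S_\beta$ is a rectangular group. In both cases $s\mapsto fsf$ is a homomorphism. Hence $A_f$ is an order-closed subgroup, and $H_f=A_f\times B_f$. As $C_f\le B_f$, each component is a direct product $A\times N$, in which the $A$-coordinate of $s$ is $[s]$. Both factors are homogeneous, and they are independent.

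Let $s\in S_\alpha$ and $x\in S_\beta$, and put $f=x^\circ$. Then $sx=(sf)x$, where $sf\LL f$ and $f(sf)=([s],f)$. So $s$ multiplies the $A$-coordinate of $x$ by $[s]$. It leaves the $N$-coordinate unchanged, except that it may interchange the two rows. Whether it does so is determined by the isomorphism type of $\langle e,([s],f)\rangle$, hence by the order of $[s]$. So either there is no interchange, or it is governed by the sign of $A$. With the dual statement, this is the multiplication of Definition \ref{def:chain}.
\end{proof}

\subsection{The normal case}

From now on $S=[Y;S_\alpha;\psi_{\alpha,\beta}]$ is normal, and neither side has type (C). For idempotents $e>f$, write $\psi_{e,f}:H_e\to H_f$ for the restriction of the connecting morphism. Let $A_f$ be its image. As in Step 5 above, $A_f$ is order-closed and does not depend on $e$. Taking an idempotent above $e$ shows that $A_e\psi_{e,f}=A_f$. Let $B_e=\bigcap_{f<e}\ker\psi_{e,f}$, which is also order-closed.

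\begin{lemma}\label{lem:split}
We have $H_e=A_e\times B_e$, and the two factors have coprime element orders.
\end{lemma}

\begin{proof}
Let $\pi$ be the set of primes dividing element orders of $A_e$. Every $\pi'$-element lies in $B_e$. Suppose that $B_e$ contains an element of order $p$. Then every $\psi_{e,f}$ lowers the order of each non-trivial $p$-element. By density $\psi_{e,f}$ is a composite of arbitrarily many such maps, so it kills all $p$-elements, and $p\notin\pi$. Thus $B_e$ is the set of $\pi'$-elements.

Suppose that $p\in\pi$ and that some $p$-element lies outside $A_e$. Then the $p$-elements of $A_e$ have a largest order $p^j>1$, and $H_e$ has elements of order $p^{j+1}$. An element of $A_f$ of order $p^j$ is the image of a $p$-element $u\in A_e$, necessarily of order $p^j$. By homogeneity $u=w^p$ for some $w\in H_e$. Then $w\psi_{e,f}\in A_f$ has order $p^{j+1}$, a contradiction. So $A_e$ is the set of $\pi$-elements, and the result follows.
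\end{proof}

We write $A$ and $B$ for the isomorphism types of these homogeneous groups.

\begin{lemma}\label{lem:core}
\begin{enumerate}[label=(\roman*)]
\item If a side has type (T), then $C_e\le B_e$. If the other side has type (B), then the components have type (a) or (b) in Theorem \ref{thm:QG}.
\item If neither side has type (T), then $C_e\le A_e$. If moreover $C_e$ is non-trivial, then both sides have type (B), and each $\psi_{e,f}$ is injective on $C_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e>f$, and let $\psi$ be the connecting morphism between their components.

(i) Let the left type be (T). The image of $\psi$ lies in one row, so $\psi$ kills $C_e$. Suppose that the right type is (B) and that $C_e$ is non-trivial. Fix an idempotent $g\LL e$ with $g\neq e$. Let $e_1,e_2$ be idempotents in the row of $e$, both distinct from $e$, and put $c=e_1g$. Since $c\psi=g\psi=f$, some automorphism fixes $e,c,g,f$ and sends $e_1\psi$ to $e_2\psi$. As $\psi$ is injective on columns, it sends $e_1$ to $e_2$. Hence $e_2g=c$. So $P'$ has a constant line, which for non-trivial $C$ happens only in type (b).

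(ii) Now $\psi$ is surjective on rows and on columns, so $C_e\psi=C_f$ by \eqref{eq:core}. Thus $C_f\le A_f$. If $\psi$ identifies two rows, then by homogeneity we may take one to be the row of $e$, and \eqref{eq:core} shows that $C_e\psi$ is trivial. The same holds for columns. So if $C_e$ is non-trivial, then both sides have type (B). If $C_e$ is finite, then $\psi$ is injective on it.

Otherwise the components have type (e). There are then idempotents $e_1\RR e\LL g_1$, distinct from $e$, with $e_1g_1=e$. Let $c\in C_e\setminus\{e\}$, and write $c=e_2g_2$ with idempotents $e_2\RR e\LL g_2$. If $c\psi=f$, then $e_i\psi$ and $g_i\psi$ generate a $2\times2$ rectangular band for $i=1,2$. So some automorphism fixes $e$ and sends $(e_2\psi,g_2\psi)$ to $(e_1\psi,g_1\psi)$. As $\psi$ is injective on idempotents, it sends $(e_2,g_2)$ to $(e_1,g_1)$. It therefore sends $c$ to $e$, a contradiction.
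\end{proof}

\begin{proposition}\label{prop:tree}
If $Y$ has no diamond, then $S$ or its dual is isomorphic to $M\times T_\kappa(N)$ or $M\times T'_\kappa(N)$, for some independent $M$ and $N$.
\end{proposition}

\begin{proof}
The groups $A_e\cap\ker\psi_{e,f}$, for $f<e$, form a chain with trivial intersection. By Lemma \ref{lem:sylow} and transitivity on $f$, they are all trivial. So $\psi_{e,f}$ maps $A_e$ isomorphically onto $A_f$, and kills $B_e$. By Lemma \ref{lem:shape}, each side has type (B) or (T). We apply Lemma \ref{lem:core} in each case.

If both sides have type (B), then $S_\alpha=M_\alpha\times B$. The connecting morphisms are isomorphisms on the $M_\alpha$ and are trivial on $B$. All elements of $Y$ have the same number $\kappa$ of cones, so $S\cong M\times T_\kappa(B)$.

Otherwise we may assume that the left type is (T). Then $S_\alpha=A\times N_\alpha$, and the connecting morphisms may be taken to be the identity on $A$. On $N_\alpha$ they take idempotent values.

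If the right type is (T), then the map $N_\alpha\to N_\beta$ is constant, and its value depends only on the cone of $\alpha$ at $\beta$. By transitivity on $E(S)$, each idempotent labels the same number $\kappa$ of cones. So $S\cong A\times T_\kappa(N)$.

If the right type is (B), then the cones are labelled in the same way by rows, and columns are preserved. For components of type (b) this gives $A\times T'_\kappa(N)$. For rectangular groups it gives $(A\times\Lambda)\times T_\kappa(B\times I)$, where $I$ is a left zero and $\Lambda$ a right zero semigroup.
\end{proof}

\subsection{The generic case}

It remains to consider the case where $Y$ has a diamond. Each side then has type (B) or (G). By Lemmas \ref{lem:split} and \ref{lem:core}, we have $S_\alpha=S'_\alpha\times B$, where $S'_\alpha$ consists of the $\pi$-elements. The connecting morphisms kill $B$, so $S\cong S'[B]$, where $S'=\bigcup S'_\alpha$ is characteristic and hence homogeneous. We may thus assume that $B$ is trivial, and we must show that $S$ is one of the limits $U$.

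Fix an idempotent $e$. The semilattice $Z_e=\{f\in E(S):f<e\}$ is homogeneous, since $e$ is an identity for it. It contains a diamond, so it is universal by Theorem \ref{thm:DKT}. For $f\in Z_e$ let $K_f=\ker\psi_{e,f}$. These subgroups form a directed family with trivial intersection. Their union $V$ is an order-closed subgroup of $H_e$.

Let $\Sigma$ be the set of primes dividing element orders of $V$. Any non-trivial $\Sigma$-element has a non-trivial power in $V$, so some connecting morphism lowers its order. By induction it lies in $V$. Thus $V$ is the set of all $\Sigma$-elements of $H_e$.

\begin{lemma}\label{lem:prod}
Let $F\le V$ be finite.
\begin{enumerate}[label=(\roman*)]
\item If $c,z\in Z_e$ are incomparable, then $V$ has a subgroup $F'\cong F$ with $F'\le K_c$ and $F'\cap K_z=1$.
\item Let $F_1,F_2\le F$. Then $F_1\times F_2$ embeds in $V$, and every copy of it in $H_e$ meets some $K_f$ in exactly $F_1\times1$.
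\end{enumerate}
\end{lemma}

\begin{proof}
(i) All such triples $(e,c,z)$ are equivalent under $\operatorname{Aut}(S)$, so it suffices to find one for $F$ itself. Since $Z_e$ is directed both upwards and downwards, there are $c_0<z$ in $Z_e$ with $F\cap K_z=1$ and $F\le K_{c_0}$. By universality there is $y\in Z_e$ with $y>c_0$ and $yz=c_0$.

The group $F\psi_{e,y}$ is killed at $c_0$, and also at any $c_1<c_0$. Take an automorphism which fixes this group pointwise and sends $c_1$ to $c_0$. It sends $c_0$ to some $c$ with $c_0<c<y$ and $F\le K_c$. As $cz=c_0$, the elements $c$ and $z$ are incomparable.

(ii) Choose incomparable $c,z\in Z_e$. By (i) there are copies $F'\le K_c$ and $F''\le K_z$ of $F$, with $F'\cap K_z=F''\cap K_c=1$. Let $W=\langle F',F''\rangle$ and $D=W\cap K_c\cap K_z$. Then $W/D\cong F'\times F''$, and the kernel at $c$ corresponds to the first factor.

Take incomparable $c',z'<c$. Both kill $D$, so some automorphism fixes $D$ pointwise and sends $(c',z')$ to $(c,z)$. It sends $c$ to an idempotent $e'<e$ which lies above $c$ and $z$ and kills $D$. The image of $W$ in $H_{e'}$ is therefore $W/D$. This is a copy of $F\times F$ in which $\psi_{e',c}$ kills exactly the first factor. The statement follows by passing to subgroups and applying homogeneity.
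\end{proof}

\begin{lemma}\label{lem:scalar}
The group $V$ is abelian. For each $p\in\Sigma$, every $g\in H_e$ either centralises or inverts all $p$-elements of $V$, and which it does depends only on the order of $g$.
\end{lemma}

\begin{proof}
Suppose that $F\le V$ is finite and non-abelian. Let $J$ be a normal subgroup of $F$ which is minimal subject to being non-central, and let $a\in J$ be non-central. Then $J$ is the normal closure of $a$. The non-trivial group $[J,F]$ either equals $J$ or is central. In both cases it contains an element $w\ne1$ which commutes with $a$.

Embed $F\times F$ in $V$. The normal closure of $(a,a)$ contains $[J,F]\times1$, and so contains $(w,1)$. But $(a,a)$ and $(w,1)$ generate the direct product $\langle a\rangle\times\langle w\rangle$. By Lemma \ref{lem:prod}(ii), some normal subgroup $K_f$ contains $(a,a)$ but not $(w,1)$. This contradiction shows that $V$ is abelian.

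Let $a\in V$, $g\in H_e$ and $F=\langle a,g^{-1}ag\rangle$. The group $F/\langle a\rangle$ embeds in $F$, and $x\mapsto(x,x\langle a\rangle)$ embeds $F$ in $F\times F/\langle a\rangle$. By Lemma \ref{lem:prod}(ii) and homogeneity, some $K_f$ meets $F$ in exactly $\langle a\rangle$. Hence $g^{-1}ag\in\langle a\rangle$.

An automorphism of a finite abelian group which preserves every cyclic subgroup is a power map. So for each $j$, the element $g$ raises all elements of $V$ of order dividing $p^j$ to one common power. By homogeneity this power map depends only on the order of $g$. Comparing $g$ with $g^{-1}$ shows that its square is the identity. For odd $p$ it is therefore the identity or inversion, and the choice is the same for all $j$. If $p=2$, then the $2$-part of $g$ lies in $V$, so $g$ acts with odd order, and hence trivially.
\end{proof}

We now read off the data of Definition \ref{def:gen}. Let $\mathcal B$ contain $L_2$ if the left type is (G), and $R_2$ if the right type is (G). By Lemma \ref{lem:core}, the components are rectangular groups if $\mathcal B\ne\emptyset$, and in all cases $C_e\cap V=1$. In particular $C_e$ centralises $V$.

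Form the quotient of each component by $V$, and identify all rows or all columns on each side of type (G). The connecting morphisms induce isomorphisms between these quotients. We obtain a completely simple semigroup $M$ and a surjective morphism $\mu:S\to M$.

By the Schur--Zassenhaus Theorem, every finite subgroup of $H_e/V$ lifts isomorphically to $H_e$. Hence $H_e/V$ is a homogeneous group, in which the image of $C_e$ is order-closed. The sandwich matrix keeps its form, so $M$ is homogeneous by Theorem \ref{thm:QG}.

For $p\in\Sigma$, let $E_p$ be the cyclic or Pr\"ufer $p$-group with the same exponent as the $p$-part of $V$. The action in Lemma \ref{lem:scalar} is trivial on $V$ and on $C_e$, so it defines a morphism $\varepsilon_p:M\to\{\pm1\}$. If $\varepsilon_p$ is non-trivial then $2\notin\Sigma$, and $\varepsilon_p$ is the sign of $M$.

\begin{proposition}\label{prop:age}
The age of $S$ is the class $\mathcal K$ determined by these data.
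\end{proposition}

\begin{proof}
Let $T\le S$ be finite. Then $(T,\mu|_T)$ is admissible. To show that $T\in\mathcal K$, it suffices to separate distinct $x,y\in T$ with $x\mu=y\mu$ by a coordinate.

If $x$ and $y$ lie in different components, use the trivial factor and the indicator function of a principal filter of components. If they lie in different rows of one component, then $L_2\in\mathcal B$. Map two $\mathcal L$-related idempotents of these rows onto $L_2$, and extend by Lemma \ref{lem:extend}. Columns are dual. Finally, if $x\HH y$ then $xy^{-1}$ is a non-trivial $\Sigma$-element. Embed a non-trivial Sylow subgroup of $\langle xy^{-1}\rangle$ in the corresponding $E_p$, and extend by Lemma \ref{lem:extend}.

Conversely, consider $\Pi(X_1,\dots,X_k)$, where we may assume that $k\geq2$. Let $\Pi_1$ be the subsemigroup obtained by restricting $M$ to a finite subsemigroup $M_1$, and the group factors to finite subgroups. We embed $\Pi_1$ in $S$ in three steps.

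\textit{Step 1: the band factors.} Let $X_j^*=X_j$ if $X_j\in\mathcal B$, and let $X_j^*$ be trivial otherwise. We claim that $\prod_j(X_j^*)^0$ embeds in $S$. The semilattice $\{0,1\}^k$ embeds in $Z_e$. So by induction and duality it suffices to show the following. If $L_2\in\mathcal B$, $D$ is a finite band with zero $o$, and $D\times\{0,1\}$ embeds in $S$, then $D\times L_2^0$ embeds in $S$.

In this situation $E(S)$ is a normal band. A product in it therefore depends only on its first factor, its last factor and its set of factors. Write $x_0$ and $x_1$ for the images of $(x,0)$ and $(x,1)$, and put $r=o_1$. As the left type is (G), there is an idempotent $r'\LL r$ with $r'\ne r$ and $r'>o_0$. Both $r$ and $r'$ have product $o_0$ with every $x_0$, on either side. So some automorphism $\theta$ fixes every $x_0$ and sends $r$ to $r'$. Put $x_2=x_1\theta$, write $L_2=\{\ell_1,\ell_2\}$, and define
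\[(x,0)\mapsto x_0,\qquad(x,\ell_1)\mapsto x_1x_2x_1,\qquad(x,\ell_2)\mapsto x_2x_1.\]
For $i=1,2$ we have $x_iy_i=(xy)_i$, $x_iy_0=(xy)_0$ and $y_0x_i=(yx)_0$. By normality, the map is a morphism.

The three displayed images have products $o_0$, $r$ and $r'$ with $r$ on the right, so the image determines the second coordinate. Its products with the elements $y_0$ determine $xy$ and $yx$ for all $y\in D$, and hence determine $x$. The claim follows.

Let $\alpha_J$, for $J\subseteq\{1,\dots,k\}$, be the components met by this band. Applying an automorphism, we may assume that $e$ is one of its elements in the top component. Let $e_J$ be the idempotent of $S_{\alpha_J}$ below $e$.

\textit{Step 2: the group factors and $M_1$.} For each group factor $X_j$, now finite and cyclic, Lemma \ref{lem:prod}(i) gives a copy $W_j\le V$ which is killed at $e_{\{1,\dots,k\}\setminus\{j\}}$ and maps injectively at $e_{\{j\}}$. Considering the images at the $e_{\{j\}}$ shows that the product $W$ of the $W_j$ is direct. It also shows that the kernel of $W$ at $e_J$ is $\prod_{j\notin J}W_j$.

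We may enlarge $M_1$ to contain $e\mu$, and write $M_1=\mathcal M[Q_1;I_1,\Lambda_1;P_1]$, normalised at $e\mu$. Lift $Q_1$ isomorphically to $Q\le H_e$. Each $c\in C_e$ is the only $\Sigma'$-element of $cV$, so $Q$ contains the sandwich entries which lie over those of $P_1$. We obtain a subsemigroup $\mathcal M[WQ;I_1,\Lambda_1;P_1]$ of the component of $e$. On a side of type (G), we use just the row or column of $e$. By Lemma \ref{lem:scalar}, the images of this subsemigroup in the components $S_{\alpha_J}$ together form a copy of $\Pi_1$ with its band factors replaced by trivial groups.

\textit{Step 3: combining the two.} If there are no band factors, we are done. Otherwise the components are rectangular groups, and the connecting morphisms act separately on rows, group coordinates and columns. On each side of type (G), replace the single row or column used in $S_{\alpha_J}$ in Step 2 by the rows or columns of the band from Step 1. The result is a copy of $\Pi_1$.
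\end{proof}

By Fra\"iss\'e's Theorem $S\cong U$, and the last case is complete. We collect the results.

\begin{theorem}\label{thm:main}
Let $S$ be a regular semigroup which is non-periodic or locally finite. Then $S$ is homogeneous if and only if $S$ or its dual is isomorphic to one of the following:
\begin{enumerate}
\item a semigroup from Theorem \ref{thm:QG} whose group has no free subsemigroup of rank two;
\item a twisted chain $\mathbb Q(M,N)$, as in Definition \ref{def:chain};
\item $M\times T_\kappa(N)$ or $M\times T'_\kappa(N)$, as in Definition \ref{def:tree}, with $M$ and $N$ independent;
\item a generic semigroup $U[B]$, as in Definition \ref{def:gen}.
\end{enumerate}
\end{theorem}

\begin{proof}
The listed semigroups are homogeneous by Theorem \ref{thm:A} and Propositions \ref{prop:chaintree} and \ref{prop:gen}. Conversely, let $S$ be homogeneous. It is completely regular by Proposition \ref{prop:CR}, and completely simple if it is non-periodic. If it is completely simple, then Theorem \ref{thm:A} gives (1). Otherwise Propositions \ref{prop:chain}, \ref{prop:tree} and \ref{prop:age} give (2), (3) or (4).
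\end{proof}

This also proves Theorem \ref{thm:B}. Every subsemigroup of a periodic completely regular semigroup is closed under inversion. So the theorem equally classifies the locally finite completely regular semigroups which are homogeneous as unary semigroups.

\begin{corollary}
The regular homogeneous semigroups with finite maximal subgroups are those of Theorem \ref{thm:main} in which all the groups are finite and, in (4), $\Sigma$ is empty.
\end{corollary}

\begin{proof}
Such a semigroup is completely regular by Proposition \ref{prop:CR}, and its components are locally finite. A semilattice of locally finite semigroups is locally finite \cite{Brown}, so Theorem \ref{thm:main} applies. If $p\in\Sigma$, then $U$ contains arbitrarily large finite $p$-groups.
\end{proof}

Since the finite homogeneous groups are known \cite{CF}, this description is fully explicit.

By the same result of \cite{Brown}, a regular homogeneous semigroup not covered by Theorems \ref{thm:A} and \ref{thm:main} is periodic and has an infinite f.g.\ subgroup. Our use of Sylow subgroups and of complements does not extend to such groups, and we have not settled this case.

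\medskip
\noindent\textbf{Open Problem.} Classify the periodic homogeneous completely regular semigroups whose maximal subgroups are not locally finite.

\end{document}
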